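\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Av}{\mathbb{E}\,}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{Maximal coherence of a damped quantum oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the largest relative entropy of coherence in the energy basis which an oscillator obeying the standard master equation can have at time $t$. The maximum is taken over {\em all\/} initial states with at most $E$ quanta on average. For $E\to\infty$ it equals $\frac12\ln E$ plus a constant, and we prove that displaced squeezed states attain this constant. The proof covers all times if the mean number of quanta in the reservoir is at least $0.128$. At lower temperatures, zero included, it covers all times outside the interval $0.457<2\gamma t<0.694$; inside it the constant is determined only to within $0.155$. Where the solution is exact, the optimal squeezing is infinite before the temperature independent moment $t_c=(4\gamma)^{-1}\ln3$ and finite after it. We also give an estimate, uniform in time and energy, which shows that the maximal coherence decays in three stages.
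\end{abstract}

\section{Introduction}

How much coherence can an oscillator keep while it relaxes to equilibrium? Dodonov, Mizrahi and de Souza Silva \cite{DMS} followed the sum of squared off-diagonal elements in the Fock basis for initial coherent, `cat' and squeezed states. At high energy $E$ and low temperature they found a fast initial drop, a long plateau (at $50\%$ for the `cats'), and a final decay after $t_d\sim(2\gamma)^{-1}\ln E$, where $\gamma$ is the damping coefficient. These examples leave open whether other states do better. Besides, the sum of squares was later shown not to be monotone under incoherent operations \cite{BCP}. Its accepted replacement is the relative entropy of coherence $C$. The maximum of $C$ at $t=0$ is $\ln E+O(1)$ \cite{Zhang}, and $C$ has been calculated for Gaussian states and for damped coherent states \cite{Xu,Mous}.

For $t>0$ the best general bounds known to us come from phase estimation, since $C$ is also the Holevo information about a uniformly distributed phase shift \cite{Hall}. Let $\nu$ be the mean number of quanta in the reservoir, and put
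\be
\eta=e^{-2\gamma t},\qquad u=1-\eta,\qquad W=(1+2\nu)u .
\ee
For $\nu=0$ and large $E$, Nair's bound \cite{Nair}, which also allows an ancilla, becomes $\frac12\ln(2\pi e\,\eta E/u)$. The inequality of G\'orecki {\it et al.} \cite{Gor}, combined with bounds on the Fisher information \cite{Esch}, applies at any temperature and gives at best $\frac12\ln(4\pi^2\eta E/W)$. These results fix the leading term $\frac12\ln E$, which coherent states already reach, but they do not single out the best states. Neither do the theorems on Gaussian minimizers of the output entropy \cite{GGCH}, including the recent ones with constrained second moments \cite{ALG} or constrained input entropy \cite{BM}. Coherence is a {\em difference\/} of two entropies, and the states of least entropy turn out not to be the most coherent.

Here we solve the optimization problem at high energy, apart from a small window of parameters. In particular, at early times the maximum is
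\be
C_{\max}=\frac12\ln\frac{8\pi\eta E}{eW}+o(1).
\label{early}
\ee
This lies below the two bounds just quoted by $\ln(e/2)$ and $\frac12\ln(\pi e/2)$, respectively. The full statement is given in section \ref{s2}. Section \ref{s3} reduces the problem to one which does not contain the energy. Section \ref{s4} solves the reduced problem by proving a new extremal property of squeezed states. Section \ref{s5} establishes the three stages for the maximum over all states. The thermalization coefficient of \cite{DMS} is not considered.

Our method is to compare an optimal state with the states obtained from it by weak measurements and weak squeezing. Conditioning on weak Gaussian measurements is the idea of Eldan's stochastic localization \cite{Eld}. The second variation of an output entropy was expressed through ratios of eigenvalues by Gour and Friedland \cite{GF}. We also use a version of the quantum de Bruijn identity \cite{KS}, and the device, familiar in noisy metrology \cite{DKG}, of transferring a parameter to the state of the environment.

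\section{The measure of coherence}\label{s2}

Free rotation does not affect the coherence, so we write the master equation in the rotating frame:
\be
\dot\rho=\gamma(1+\nu)(2a\rho a^\dag-a^\dag a\rho-\rho a^\dag a)
+\gamma\nu(2a^\dag\rho a-aa^\dag\rho-\rho aa^\dag).
\ee
Here $a=(q+ip)/\sqrt2$ and $n=a^\dag a$. From now on $\rho$ is the initial state, always of finite energy, and $\sigma=\Phi\rho$ is the state at time $t$. The map $\Phi$ is a beam splitter of transmissivity $\eta$ with a thermal mode at the other port. It contracts the Wigner function by $\sqrt\eta$ and adds Gaussian noise of variance $W/2$ to each quadrature.

Let $S$ be the von Neumann entropy, $D$ the relative entropy, and $\sigma_d$ the diagonal part of $\sigma$ in the Fock basis. We study
\be
C(\sigma)=S(\sigma_d)-S(\sigma)=D(\sigma\Vert\sigma_d),\qquad
C_{\max}=\sup_{\Tr\rho n\le E}C(\Phi\rho).
\ee
We also need the `quadrature coherence'
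\be
K(\rho)=h(\Phi\rho)-S(\Phi\rho),\qquad K_{\max}=\sup_\rho K(\rho),
\ee
where $h$ is the differential entropy of the distribution of $q$.

Denote by $A$ and $B$ twice the variances of $q$ and $p$ in the state $\rho$, so that $AB\ge1$. For the squeezed vacuum with $A=r$, $B=1/r$, the quadrature coherence is
\be
K_r=\frac12\ln(\pi eU)-g\Big(\frac{\sqrt{UV}-1}2\Big),\qquad
U=W+\eta r,\quad V=W+\eta/r,
\ee
where $g(x)=(x+1)\ln(x+1)-x\ln x$. For large $r$,
\be
K_r=K_\infty+\frac{1-3\eta^2}{6\eta Wr}+O(r^{-2}),\qquad
K_\infty=\frac12\ln\frac{4\pi}{eW}.
\label{Kinf}
\ee
The correction changes sign at $\eta=1/\sqrt3$, that is, at $t=t_c$.

Define $\eta_0=\sqrt{8/3}-1\approx0.633$, and define $\nu_0\approx0.128$ by $(1+2\nu_0)^2=1+1/\sqrt3$. Our main result is the following.

{\em For every fixed $t>0$ and $\nu\ge0$,}
\be
C_{\max}=\tfrac12\ln(2\eta E)+K_{\max}+o(1),\qquad E\to\infty .
\label{main1}
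\ee
{\em If $\nu\ge\nu_0$, or $\eta\le1/2$, or $\eta\ge\eta_0$, then}
\be
K_{\max}=\begin{cases}K_\infty,&\eta\ge1/\sqrt3,\\
\max_{0<r<\infty}K_r>K_\infty,&\eta<1/\sqrt3.\end{cases}
\label{main2}
\ee
{\em In the remaining cases $0\le K_{\max}-\sup_rK_r<0.155$.}

We shall use several standard facts \cite{Hol}. The relative entropy is jointly convex and does not increase under quantum channels. Hence $C$ is convex. By the Holevo bound $K$ is convex too, and it is invariant under displacements. Gaussian states have the largest $S$ for given variances, and $S\le g(\langle n\rangle)$. States with $\langle n\rangle\le\mbox{const}$ form a compact set in the trace norm. The entropy $S$ is lower semicontinuous, while differential entropy is upper semicontinuous under weak convergence with bounded second moments. Thus $K$ is upper semicontinuous on each of these compact sets.

\section{Reduction to the quadrature coherence}\label{s3}

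\subsection{Weak measurements}

A measurement of $q$ with strength $\vep$ has the Kraus operators $(\vep/2\pi)^{1/4}\exp[-\vep(q-\omega)^2/4]$. Let $\rho_\omega$ be the state conditioned on the outcome $\omega$, and let $\Av$ denote the average over outcomes. The state $\Av\rho_\omega$ is $\rho$ with Gaussian noise of variance $\vep/4$ added to $p$. The mean conditional variance of $q$ does not exceed the error of the best linear estimate. Therefore
\be
\Av A_\omega\le\frac A{1+\vep A/2}\le\frac2\vep,\qquad
\Av B_\omega\le B+\frac\vep2 .
\label{var}
\ee
A measurement of $p$ is defined in the same way.

Gaussian noise of variance at most $\theta$ in each quadrature of $\sigma$ raises $S(\sigma)$ by at most $g(\theta/u)$. Indeed, the increase is the Holevo quantity of the displaced copies of $\sigma$. A displacement of $\sigma$ can be produced by displacing the thermal mode $u^{-1/2}$ times as far. So the increase is at most $g(\nu+\theta/u)-g(\nu)\le g(\theta/u)$.

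Noise does not lower $h$. Isotropic noise commutes with $\sigma\mapsto\sigma_d$, so it does not lower $S(\sigma_d)$. Convexity now gives
\be
K(\rho)\le\Av K(\rho_\omega)+g(\vep/4u),\qquad
C(\Phi\rho)\le\Av C(\Phi\rho_\omega)+g(\vep/4u).
\label{loc}
\ee
In the first inequality only $q$ is measured. In the second, $q$ and then $p$ are measured, each with strength $\vep$. Since $h\le\frac12\ln[\pi e(W+\eta A)]$, the first inequality and (\ref{var}) show that $K_{\max}<\infty$.

Let $M=\langle n\rangle-|\langle a\rangle|^2$ be the fluctuation energy at time $t$. After the two measurements, (\ref{var}) gives
\be
\Av(2M+1)\le W+\eta\Big(\frac2\vep+\frac\vep4\Big),\qquad
\Av\langle n\rangle\le\eta\Big(E+\frac\vep4\Big)+u\nu .
\label{mom}
\ee

\subsection{The upper bound}

Put $R=\sqrt2|\langle a\rangle|$ and $Y=\sqrt{2(n+1+\upsilon)}-R$. Here $n$ has the photon distribution $P_n$ of $\sigma$, and $\upsilon$ is independent and uniform on $[0,1]$. We have
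\[
|\langle a\rangle|\le\sum_n\sqrt{(n+1)P_nP_{n+1}}\le\langle\sqrt{n+1}\rangle ,
\]
which implies $\langle Y^2\rangle\le2M+3$. A change of variables gives $S(\sigma_d)=h(Y)+\langle\ln(R+Y)\rangle$. By Jensen's inequality,
\be
C(\sigma)\le\tfrac12\ln(2\langle n\rangle+3)+h(Y)-S(\sigma),\qquad
h(Y)\le\tfrac12\ln[2\pi e(2M+3)].
\label{Y}
\ee

Consider any sequence of evolved states with bounded $M$ and $R\to\infty$. Rotate them so that $\langle a\rangle>0$, and shift the origin to the mean. Along a subsequence the shifted initial states converge to a state $\rho^0$ of finite energy. The shift turns $Z=(n-R^2/2)/R$ into $q+n/R$. This operator tends to $q$ on the Schwartz functions, which form a core for $q$, so $e^{ikZ}\to e^{ikq}$ strongly. Hence the distributions of $Z$, and with them those of
\[
Y=\sqrt{R^2+2RZ+2+2\upsilon}-R,
\]
converge weakly to the distribution of $q$ in $\Phi\rho^0$. By semicontinuity, $\limsup[h(Y)-S]\le K_{\max}$.

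It follows that for every $\theta>0$ there is $n_0\ge3$ such that all evolved states satisfy
\[
C(\sigma)\le\tfrac12\ln(2\langle n\rangle+n_0)+K_{\max}+\theta(1+M).
\]
For large $M$ this follows from (\ref{Y}). For bounded $M$ and large $R$ it has just been proved. For bounded $M$ and $R$ the coherence is bounded, and a large $n_0$ suffices.

We insert this inequality into (\ref{loc}) and use (\ref{mom}) and the concavity of the logarithm. Letting $E\to\infty$, then $\theta\to0$, and finally $\vep\to0$, we obtain the upper bound in (\ref{main1}).

\subsection{The lower bound}

Displace a fixed centred state $\rho^0$ by $R/\sqrt\eta$ along $q$, where $R^2=2\eta E-O(1)$ is chosen to meet the energy constraint. The generating function $G(z)=\sum P_nz^n$ evolves as \cite{DMS}
\be
G(z)=\frac{G_0(z')}{1+\nu u(1-z)},\qquad
1-z'=\frac{\eta(1-z)}{1+\nu u(1-z)} .
\label{gen}
\ee
On the circle $|z|=1$ the denominator has modulus at least one, and
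\[
1-|z'|^2=\eta W|1-z|^2/|1+\nu u(1-z)|^2 .
\]
Apply the bound on $\langle Y^2\rangle$ to the initial state. By Chebyshev's inequality, its photon number exceeds $R^2/10\eta$ except with probability $O(R^{-2})$. Hence, for some $b>0$,
\[
|\langle e^{ikZ}\rangle|\le e^{-bk^2}+O(R^{-2}),\qquad |k|\le\pi R .
\]
We already know that $\langle e^{ikZ}\rangle$ converges pointwise. Fourier inversion therefore shows that the density $f_R$ of $Z+\upsilon/R$ converges uniformly to the density of $q$ in $\Phi\rho^0$.

The differential entropy of $f_R$ is $S(\sigma_d)-\ln R$. Let $f_0$ be a common upper bound of the $f_R$. Fatou's lemma for $f_R\ln(f_0/f_R)$ gives $\liminf(C-\ln R)\ge K(\rho^0)$. This completes the proof of (\ref{main1}). It also shows that displacing a state with nearly maximal $K$ produces nearly maximal $C$.

\section{The most coherent states}\label{s4}

\subsection{Conditions of optimality}

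Assume $\nu>0$ until subsection \ref{s44}. For $\alpha,\beta>0$ the functional
\be
K(\rho)-\alpha A-\beta B
\label{pen}
\ee
attains its maximum at a centred state $\rho$, by compactness and semicontinuity. The state $\sigma=\Phi\rho$ is a Gaussian mixture of all displacements of one state, so its eigenvalues $\lambda_k$ are positive. In its eigenbasis put
\[
x_{jk}=\langle j|q|k\rangle,\qquad y_{jk}=-i\langle j|p|k\rangle,\qquad
s_{jk}=\frac{\lambda_k-\lambda_j}{\lambda_k+\lambda_j}.
\]
All operations on such arrays are {\em entrywise}. A product $ff'$ of two complex arrays means ${\rm Re}(\bar ff')$, and
\[
\av F=\sum_{jk}(\lambda_j+\lambda_k)F_{jk}.
\]
The arrays $x$ and $sy$ are Hermitian, while $y$ and $sx$ are anti-Hermitian. We have
\be
\av{x^2}=W+\eta A,\qquad\av{y^2}=W+\eta B,\qquad\av{sxy}=1,
\label{norm}
\ee
the last relation being $[q,p]=i$. Two even functions of $s$ will occur:
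\[
\kappa=\frac{{\rm artanh}\,s}s-1,\qquad w=\frac{s^2}{1-s^2},\qquad 0\le\kappa\le\frac w3 .
\]

The action of $\Phi$ on Wigner functions gives $\Phi[q,\rho]=\sqrt\eta\,[q,\sigma]$ and $\Phi[p,\rho]=\sqrt\eta\,[p,\sigma]$, as well as
\be
\sqrt\eta\,\Phi\{q,\rho\}=\{q,\sigma\}+iW[p,\sigma],\qquad
\sqrt\eta\,\Phi\{p,\rho\}=\{p,\sigma\}-iW[q,\sigma].
\label{anti}
\ee
The right-hand sides have the matrix elements $(\lambda_j+\lambda_k)(x-Wsy)_{jk}$ and $i(\lambda_j+\lambda_k)(y-Wsx)_{jk}$.

Arrays form a Hilbert space with the squared norm $\av{f^2}$. Let $\Pi$ project on the closure of the matrices of bounded functions $F(q)$, and put $f_\perp=f-\Pi f$. Functions of $q$ commute, so
\be
\Pi x=x,\qquad\Pi(sx)=0,\qquad\av{s(\Pi f)^2}=0 .
\label{comm}
\ee
Define the nonnegative quadratic form
\[
Q(f)=\av{\kappa f^2}+\av{f_\perp^2}.
\]
Neither a weak measurement of $q$, nor a weak measurement of $p$, nor a weak squeezing can increase the mean value of (\ref{pen}). In appendix \ref{A} we show that these three facts give, respectively,
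\begin{align}
Q(x-Wsy)&\le\eta^2Q(sx)+2\eta(\beta-\alpha A^2),\label{I}\\
Q(y-Wsx)&\le\eta^2Q(sy)+2\eta(\alpha-\beta B^2),\label{II}\\
W[Q(sx)-Q(sy)]&=1+2(\beta B-\alpha A).\label{III}
\end{align}
We also show there that $\av{w(x^2+y^2)}<\infty$, so all the sums below converge.

Two more inequalities hold without any optimality. For a Hermitian array $\xi$ and an anti-Hermitian array $\zeta$, exchanging $j$ and $k$ gives
\[
\av{(\xi-\zeta)^2/(1+s)}=\av{\xi^2+\zeta^2+N},\qquad
N(\xi,\zeta)=\frac{s^2(\xi^2+\zeta^2)+2s\xi\zeta}{1-s^2}.
\]
The Cauchy--Schwarz inequality and (\ref{comm}) imply $\av{(\Pi f)^2}\le\av{f^2/(1+s)}$. Take $f=\xi-\zeta$. Since $\Pi\xi$ is a real function of $q$ and $\Pi\zeta$ an imaginary one, we get
\be
\av{\xi_\perp^2+\zeta_\perp^2}\ge-\av{N(\xi,\zeta)} .
\label{cl}
\ee

Next let $L=l_1q+il_2p$ with real $l_1,l_2$, and let
\be
\xi=l_1(x-Wsy)-l_2\eta sy,\qquad\zeta=l_2(y-Wsx)-l_1\eta sx .
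\label{xz}
\ee
By (\ref{anti}), $X=\Phi(L\rho)$ has the elements $(\lambda_j+\lambda_k)(\xi-\zeta)_{jk}/(2\sqrt\eta)$. The block operator with rows $(\Phi(L\rho L^\dag),X)$ and $(X^\dag,\sigma)$ is positive, because $\Phi$ is completely positive. Hence $\sum|X_{jk}|^2/\lambda_k\le\Tr L\rho L^\dag$. By (\ref{norm}), $2\eta\Tr L\rho L^\dag=\av{l_1x\xi+l_2y\zeta}$. Thus
\be
\av{N(\xi,\zeta)}\le\av{\xi(l_1x-\xi)+\zeta(l_2y-\zeta)} .
\label{cp}
\ee

\subsection{Early times}

Let $\eta\ge\eta_0$, or let $\eta\ge1/\sqrt3$ and $\nu\ge\nu_0$. Put $z=(y-Wsx)/\eta$, and note that $N(-sy,z)=w(y-z)^2-s^2y^2$. For $l_1=0$, $l_2=1$, inequality (\ref{cp}) becomes
\[
\av{\eta^2w(y-z)^2+W^2s^2x^2}\le W .
\]
Since $Q(sx)=\av{(1+\kappa)s^2x^2}$, equation (\ref{III}) now yields
\[
W^2Q(sy)+\av{\eta^2w(y-z)^2-\kappa(y-\eta z)^2}\le2W(\alpha A-\beta B).
\]
By (\ref{II}), for any $0\le m\le W^2/2$,
\[
W^2Q(sy)\ge m[Q(z)+Q(sy)]-W^2\alpha/\eta .
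\]
We estimate $Q(z)+Q(sy)$ by (\ref{cl}) with $\xi=-sy$, $\zeta=z$. The result is
\be
\av{\Sigma_1}\le2W(\alpha A-\beta B)+W^2\alpha/\eta,
\ee
where
\be
\Sigma_1=m[\kappa z^2+(1+\kappa)s^2y^2]+(\eta^2-m)w(y-z)^2-\kappa(y-\eta z)^2 .
\ee
Appendix \ref{B} gives an admissible $m$ for which $\Sigma_1\ge0$ at all $s$. Consequently
\be
\beta B\le\alpha(A+W/2\eta).
\label{Bsmall}
\ee

Fix $\beta$, and let $F(\alpha)$ be the maximum of (\ref{pen}). It is monotone and has a finite limit as $\alpha\to0$. Since $F(\alpha/2)\ge F(\alpha)+\alpha A/2$, we have $\alpha A\to0$. By (\ref{Bsmall}), the maximizing states have $B\to0$.

Now fix $r$ and measure $q$ in these states with strength $2/r$. By (\ref{var}), the nonnegative quantity
\be
\Delta=A/r+rB-2
\label{Delta}
\ee
satisfies $\Av\Delta_\omega\le rB\to0$. For a centred state, $\Delta/4$ is the mean number of quanta above the squeezed vacuum with parameter $r$. So the centred conditional states tend to that vacuum in probability. Since $K$ is bounded above and upper semicontinuous, (\ref{loc}) gives
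\[
\lim_{\alpha\to0}F(\alpha)\le K_r+g(1/2ru).
\]
Letting $r\to\infty$, we find $K(\rho)-\beta B\le K_\infty$ for {\em every\/} state. As $\beta>0$ is arbitrary, $K_{\max}=K_\infty$. Together with (\ref{main1}) this is formula (\ref{early}).

\subsection{Late times}

Let $\eta\le1/2$, or let $\eta<1/\sqrt3$ and $\nu\ge\nu_0$. An asterisk will mark values at $s_*=(UV)^{-1/2}<1$. Define $\tau>0$ by
\be
\tau^2=\frac{UV\kappa_*}{1+\kappa_*},
\ee
and choose $r$ so that
\be
\eta+W/r=\tau .
\label{root}
\ee
A root exists, since $1/\sqrt3\le\tau<1$ (appendix \ref{B}), whereas the left-hand side runs from $\infty$ to $\eta$. Then $U=\tau r$ and $UV=\tau[\eta+W^2/(\tau-\eta)]$.

The number $T=(\tau-\eta)/2\eta$ satisfies
\be
T\ge\tfrac12(1-\tau)^2w_*,\qquad T\ge(1-\tau)\kappa_* .
\label{T}
\ee
Indeed, $W\ge u$ gives $1/w_*=UV-1\ge\eta(1-\tau)^2/(\tau-\eta)$, which is the first inequality. As $\kappa_*=\tau^2/(UV-\tau^2)$, the second is equivalent to
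\[
W^2\ge\eta^2+(1-2\eta)\tau^2 .
\]
For $\eta\le1/2$ the right-hand side is at most $u^2$, because $\tau<1$. For $1/2<\eta<1/\sqrt3$ it is less than $2\eta^2u\le(1+2\nu_0)^2u^2$, because $\tau>\eta$. This proves (\ref{T}).

Take $\alpha=\theta/r$ and $\beta=\theta r$ with any $\theta>0$. In (\ref{xz}) take $l_1=1/\sqrt r$, $l_2=\sqrt r$, so that
\[
\xi=(x-Usy)/\sqrt r,\qquad\zeta=\sqrt r\,(y-Vsx).
\]
Using the bilinear form of $Q$, define
\[
\Gamma_1=Q(x-Wsy,sy),\qquad\Gamma_2=Q(y-Wsx,sx),
\]
\[
H=\eta^2[Q(sx)/r+rQ(sy)]-\eta(\Gamma_1+\Gamma_2).
\]
Relations (\ref{norm}), (\ref{comm}) and (\ref{III}) give $\Gamma_1-\Gamma_2=2(\beta B-\alpha A)$. Expanding $Q(\xi)$ and $Q(\zeta)$ and applying (\ref{I}) and (\ref{II}), we find
\begin{align*}
Q(\xi)-H&\le-2\eta\theta\,[\Delta+(A/r-1)^2],\\
Q(\zeta)-H&\le-2\eta\theta\,[\Delta+(rB-1)^2],
\end{align*}
with $\Delta$ defined by (\ref{Delta}). Since $(sy)_\perp=-\sqrt r\,\xi_\perp/U$, we can also write
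\[
-H=\eta\av{\sqrt r\,\kappa sy\xi+(1+\kappa)sx\zeta/\sqrt r}-(\eta/\tau)\av{\xi_\perp^2}.
\]
Add the two inequalities with the weights $1+T$ and $T$, whose sum is $\tau/\eta$:
\begin{multline}
\av{\kappa\xi^2+T\kappa(\xi^2+\zeta^2)}
+\tau\av{\sqrt r\,\kappa sy\xi+(1+\kappa)sx\zeta/\sqrt r}\\
+T\av{\xi_\perp^2+\zeta_\perp^2}\le-2\tau\theta\Delta .
\label{sum}
\end{multline}
By (\ref{T}) and (\ref{cl}), the last term on the left is at least $-(1-\tau)\kappa_*\av N$. Because $U=\tau r$ and $\kappa_*rV=\tau(1+\kappa_*)$, inequality (\ref{cp}) reads
\[
\kappa_*\av N\le\tau\av{\sqrt r\,\kappa_*sy\xi+(1+\kappa_*)sx\zeta/\sqrt r}.
\]
Hence (\ref{sum}) implies $\av{\Sigma_2}\le-2\tau\theta\Delta$, where
\be
\Sigma_2=\kappa\xi^2+T\kappa(\xi^2+\zeta^2)+\tau\kappa_*N
+\tau(\kappa-\kappa_*)s\big(\sqrt r\,y\xi+x\zeta/\sqrt r\big).
\ee
In appendix \ref{B} we prove that the first inequality in (\ref{T}) makes $\Sigma_2$ nonnegative for all $s$. Therefore $\Delta=0$, and the maximizing state is the squeezed vacuum.

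Thus every state obeys $K(\rho)\le K_r+\theta\Delta$. Letting $\theta\to0$ gives $K_{\max}=K_r$. This value exceeds $K_\infty$ by (\ref{Kinf}).

\subsection{Zero temperature and the remaining interval}\label{s44}

Raising the reservoir occupation from $0$ to $\nu$ adds noise of variance $u\nu$ to $\sigma$. By section \ref{s3}, this lowers $K(\rho)$ by an amount between $0$ and $g(\nu)$, for every $\rho$. So both $K_{\max}$ and $\sup_rK_r$ are continuous at $\nu=0$, and (\ref{main2}) extends to zero temperature for $\eta\le1/2$ and for $\eta\ge\eta_0$. In the first case the supremum is attained, by (\ref{Kinf}) and because $K_r\to-\infty$ as $r\to0$.

There remains the window $1/2<\eta<\eta_0$, $\nu<\nu_0$. The semigroup property implies that $K_{\max}$ does not increase with time. Hence, at fixed $\nu$,
\[
K_\infty(\eta)\le\sup_rK_r\le K_{\max}\le K_\infty(\eta_0).
\]
The extreme members differ by $\frac12\ln[u/(1-\eta_0)]<0.155$. This completes the proof of the statement in section \ref{s2}.

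\section{Three stages of decoherence}\label{s5}

Formula (\ref{main1}) refers to a fixed time. The whole evolution is described by
\be
C_{\max}=\frac12\ln\Big(1+\frac{\eta E}{u+1/E}\Big)+O(1),
\label{unif}
\ee
where the remainder is bounded, for all $t\ge0$ and $E\ge2$, by a constant depending only on $\nu$.

For $u\le1/E$ the upper bound follows from $C\le g(E+\nu)$. For $u>1/E$ we take $\vep=4u$ in (\ref{loc}), (\ref{mom}) and (\ref{Y}), which gives
\[
C_{\max}\le g(1)+\tfrac12\ln(2\eta E+2\nu+5)+\tfrac12\ln[2\pi e(2\nu+4+1/2u)].
\]
This suffices, because $1/u\le1+\eta E/u$.

For the lower bound we may assume $\eta E\ge1$, since otherwise the logarithm in (\ref{unif}) is bounded. Take the Fock amplitudes $\psi_n=\sqrt{2/J}\sin(\pi n/J)$ for $0\le n\le J=\lfloor E\rfloor$. Then $A=O(E)$. Also $B=O(1/E)$, since
\[
\sqrt{n+1}\,\psi_{n+1}-\sqrt n\,\psi_{n-1}=O(1/J).
\]
Comparison with a Gaussian state gives $S(\sigma)\le\frac12\ln[\eta E(u+1/E)]+O(1)$. By (\ref{gen}), the evolution maps the constant sequence $P_n=1$ to the constant sequence $1/\eta$. So our state has $P_n\le2/\eta J$ at time $t$, and $S(\sigma_d)\ge\ln(\eta J/2)$. This proves (\ref{unif}).

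Three stages can be read off, up to bounded terms.

In the first stage the maximum stays near its initial value $\ln E$ only for $\gamma t\lesssim1/E$. It then falls as $\frac12\ln(E/\gamma t)$ until $\gamma t\sim1$.

In the second stage, $1\lesssim\gamma t\ll\ln E$, the ratio of $C_{\max}$ to its initial value tends to $1/2$. In \cite{DMS} a plateau at one half was a feature of `cat' states in a quadratic measure. For the relative entropy, half of the initial maximum is a ceiling for all states.

In the third stage the decrease $\frac12\ln E-\gamma t$ exhausts the coherence at $t_d=(2\gamma)^{-1}\ln E$. Isotropic noise cannot increase $C$, so comparison with zero temperature gives $C_{\max}\le g(\eta E)$. Thus no initial state keeps appreciable coherence for more than a few damping times after $t_d$.

\section{Conclusion}

We have passed from the decoherence of particular states to the maximal coherence of all states of a given energy. Outside the window $1/2<\eta<\eta_0$, $\nu<\nu_0$, the high energy maximum is known with a vanishing error. It is approached by displaced states squeezed in the phase direction. Before $t_c$ the squeezing should grow slowly with $E$, and the maximum is (\ref{early}). After $t_c$ a finite squeezing is optimal, given for $\nu>0$ by (\ref{root}).

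Coherent states have the least entropy at every time, but they are never the most coherent, since $dK_r/dr>0$ at $r=1$. At zero temperature and $\eta\ge\eta_0$ they fall short by $\frac12\ln(4/e^2u)$. We expect (\ref{main2}) to hold inside the window as well, but we have not proved it.

\appendix

\section{Variations of the entropies}\label{A}

{\em Change of the noise.} Write $\sigma=\int\sigma'_b\,d\mu(b)$. Here $\sigma'_b$ is the state evolved at zero temperature and displaced by the vector $b$, and $\mu$ is Gaussian with variance $u\nu$ in each direction. The block positivity argument used for (\ref{cp}) gives
\[
\Big\Vert\Big(\int\phi(b)\,\sigma'_b\,d\mu\Big)\sigma^{-1/2}\Big\Vert_2\le\Vert\phi\Vert_{L^2(\mu)} .
\]
Let $\sigma_\theta$ be $\sigma$ displaced by $\theta$ along $p$. The density of the shifted measure with respect to $\mu$ is differentiable in $L^2(\mu)$. Hence $X_\theta=(\sigma_\theta-\sigma)\sigma^{-1/2}/\theta$ tends to $i[q,\sigma]\sigma^{-1/2}$ in the Hilbert--Schmidt norm. In particular, $\av{wx^2}<\infty$.

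The spectral decompositions of the two states give
\[
D(\sigma_\theta\Vert\sigma)=\theta^2\sum_k\langle k|X_\theta^\dag\,\varphi(\sigma_\theta/\lambda_k)X_\theta|k\rangle,\qquad
\varphi(v)=\frac{v\ln v-v+1}{(v-1)^2}.
\]
The function $\varphi$ is bounded and continuous on $[0,\infty)$, so we may pass to the limit. After symmetrization in $j,k$, the limit of $D/\theta^2$ is the usual expression
\be
\frac12\sum_{jk}|\dot\sigma_{jk}|^2\,\frac{\ln\lambda_k-\ln\lambda_j}{\lambda_k-\lambda_j}=\av{(1+\kappa)f^2},
\qquad\dot\sigma_{jk}=(\lambda_j+\lambda_k)f_{jk},
\label{BKM}
\ee
with $f=isx$. For a displacement along $q$ the same holds with $f=-sy$, and $\av{wy^2}<\infty$.

For an arbitrary displacement $b$, the function $-\Tr\sigma_b\ln\sigma=S(\sigma)+D(\sigma_b\Vert\sigma)$ is the convolution of $\mu$ with a nonnegative function. By monotonicity of $D$ it is at most $S(\sigma)+|b|^2/2u\nu$. The convolution is therefore finite for slightly larger variances too. So it is smooth in $b$ and in the variances of $\mu$, and it obeys the heat equation.

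Change the noise variances by small amounts $e_q,e_p$ of either sign, and call the new state $\tilde\sigma$. Then
\[
S(\tilde\sigma)\le-\Tr\tilde\sigma\ln\sigma
=S(\sigma)+\av{(1+\kappa)s^2(e_qy^2+e_px^2)}+o(|e_q|+|e_p|).
\]
If $P(q)$ is the density of $q$ in $\sigma$, then $\Pi(sy)=-P'/2P$. So by the classical de Bruijn identity, $h$ changes by $e_q\av{(\Pi sy)^2}+o(e_q)$. Altogether, $K$ changes by at least
\be
-e_qQ(sy)-e_pQ(sx)+o(|e_q|+|e_p|).
\label{noise}
\ee

{\em Squeezing.} Stretch the initial $q$ by $e^\theta$ and $p$ by $e^{-\theta}$. This is equivalent to evolving $\rho$ with the noise variances $We^{-2\theta}/2$, $We^{2\theta}/2$ and squeezing afterwards. The last step adds $\theta$ to $h$. By (\ref{noise}), the functional (\ref{pen}) changes by at least
\[
\theta\,[1+WQ(sy)-WQ(sx)-2\alpha A+2\beta B]+o(\theta).
\]
Both signs of $\theta$ are allowed, which proves (\ref{III}).

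{\em Measurements.} Measure $q$ with strength $\vep$, and put $f=x-Wsy$ and $\bar\rho=\Av\rho_\omega$. We have
\be
\Av K(\rho_\omega)=K(\bar\rho)+\chi-I,\qquad\chi=\Av D(\Phi\rho_\omega\Vert\Phi\bar\rho),
\label{split}
\ee
where $I$ is the mutual information between $\omega$ and the value of $q$ at time $t$.

As $\vep\to0$, the density of $v=\sqrt\vep\,\omega$ tends pointwise to the standard normal density. At fixed $v$, dominated convergence gives
\[
\rho_\omega=\rho+\tfrac12\sqrt\vep\,v\{q,\rho\}+o(\sqrt\vep),\qquad\bar\rho=\rho+o(\sqrt\vep)
\]
in the trace norm. Apply to the evolved states the channel which keeps the block of the first $J$ eigenvectors of $\sigma$ and replaces the complementary block by its trace. This does not increase $\chi$, and in finite dimension the expansion (\ref{BKM}) is elementary. Using (\ref{anti}) and Fatou's lemma, and then letting $J\to\infty$, we obtain
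\[
\liminf\chi/\vep\ge\av{(1+\kappa)f^2}/4\eta .
\]
The same argument applies to a measurement of $p$, with $f=y-Wsx$.

To bound $I$ we introduce classical variables $Z$ and $\tilde q$ whose law does not depend on $\vep$. For a measurement of $q$, let $Z$ be the initial $q$, and let $\tilde q$ be $Z$ plus Gaussian noise of variance $W/2\eta$. For a measurement of $p$, let $(\tilde q,Z)$ be distributed as the Wigner function of $\rho$ smoothed with the variances $W/2\eta$ and $\eta/2W$. This is a Husimi function, so it is nonnegative.

In both cases $\omega$ is $Z$ plus independent Gaussian noise of variance $1/\vep+O(1)$. The final $q$ is $\sqrt\eta\,\tilde q$, with further independent noise in the second case. Hence
\[
I\le I(\omega:\tilde q)=I(\omega:Z)-I(\omega:Z|\tilde q).
\]
For any variable $Z$ of finite variance observed in Gaussian noise of variance $1/\vep$, the mutual information is $\frac12\vep\,{\rm Var}\,Z+o(\vep)$ \cite[Lemma 1]{GSV}. We apply this to both terms, using Fatou's lemma in the second. By (\ref{anti}), the conditional mean $\bar Z(\tilde q)$ of $Z$ has modulus $|\Pi f|/\sqrt\eta$. Thus
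\[
\limsup I/\vep\le\tfrac12\langle\bar Z^2\rangle=\av{(\Pi f)^2}/4\eta .
\]

Consequently $\chi-I\ge\vep Q(f)/4\eta+o(\vep)$. For the measurement of $q$, (\ref{noise}) gives $K(\bar\rho)\ge K(\rho)-\vep\eta Q(sx)/4+o(\vep)$. By (\ref{var}), the mean of $\alpha A+\beta B$ grows by at most $\vep(\beta-\alpha A^2)/2+o(\vep)$. The maximality of $\rho$ and (\ref{split}) now give (\ref{I}). The measurement of $p$ gives (\ref{II}).

\section{Positivity of the two quadratic forms}\label{B}

Put $|s|=\tanh\vartheta$, $c=\cosh\vartheta$ and $\delta=\kappa/w$. Then $w=c^2-1$ and $\kappa=\vartheta\coth\vartheta-1$. Consider the functions
\[
\vartheta(2+c)-3\sinh\vartheta,\qquad(2+c)\sinh\vartheta-\vartheta(1+2c).
\]
Their coefficients at $\vartheta^{2k+1}/(2k+1)!$ vanish for $k=0$ and equal $2k-2$ and $4^k-4k$ for $k\ge1$. Both functions are therefore nonnegative, which gives the classical bounds
\be
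\frac2{(c+1)(c+2)}\le\delta\le\frac1{1+2c}.
\label{elem}
\ee
Since $\tau^2=c_*^2\delta_*/(1+w_*\delta_*)$, we have
\be
\frac13\le\frac{2c_*}{3(c_*+1)}\le\tau^2<1,\qquad\kappa_*=\frac{\tau^2-\delta_*}{1-\tau^2}.
\label{tau}
\ee
Both forms vanish at $s=0$, so we assume $s\ne0$.

\subsection{The first form}

With $b=y-z$ we have
\[
\Sigma_1=\Big[\frac{m(w-\kappa)}{c^2}+(2m-u^2)\kappa\Big]y^2-2\kappa(m+u\eta)yb+(\eta^2-m)(w-\kappa)b^2 .
\]
By (\ref{elem}), $w-\kappa\ge2c\kappa\ge2\kappa$. Hence $\Sigma_1\ge0$ if $m\ge u^2/2$ and $(\eta^2-m)(8m-2u^2)\ge(m+u\eta)^2$. For $m=ku^2$ and $\varrho=u/\eta$, the last condition is
\[
(1-k\varrho^2)(8k-2)\ge(1+k\varrho)^2 .
\]
If it holds for some $\varrho$, it holds for all smaller ones. It is an equality for $k=1/2$, $\eta=\eta_0$. It is also an equality for $k=(1+1/\sqrt3)/2$, $\eta=1/\sqrt3$. The requirement $m\le W^2/2$ holds for every $\nu$ in the first case, and for $\nu\ge\nu_0$ in the second.

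\subsection{The second form}

Put $v=1-\tau$. It suffices to treat $T=v^2w_*/2$ and, by continuity, $w\ne w_*$. Differentiation gives
\be
\frac{d\kappa}{dw}=\frac{1-\delta}{2(1+w)}>0,\qquad
\frac{d\delta}{dw}=-\frac{(2w+3)\delta-1}{2w(1+w)}<0,
\label{der}
\ee
where the signs follow from (\ref{elem}). So the numbers
\[
\ell=\frac{\kappa-\kappa_*}{\delta_*-\delta},\qquad d=\frac{\delta_*-\delta}{1/w_*-1/w}
\]
are positive. They satisfy $\kappa=d(1+\ell/w_*)$ and $\kappa_*=d(1+\ell/w)$.

The definitions of $\xi$ and $\zeta$ imply
\[
(1-UVs^2)\big(\sqrt r\,y\xi+x\zeta/\sqrt r\big)=2\xi\zeta+s(\tau\zeta^2+UV\xi^2/\tau).
\]
Thus the last term of $\Sigma_2$ equals $-d\ell\,(UV\xi^2+2\tau\xi\zeta/s+\tau^2\zeta^2)$. With $\Lambda=(1-\tau^2)\ell/2$ we obtain
\[
\Sigma_2/d=(\tau w+1+T-\Lambda)\xi^2+2\tau(w/s)\xi\zeta+(\tau w+T+\Lambda)\zeta^2 .
\]
The last coefficient is positive. Using $w^2/s^2=w(1+w)$ and $w+\ell=(w_*+\ell)\delta_*/\delta$, we find the determinant
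\be
\frac{v^2(w_*+\ell)}{4\delta}\Big[4\tau\Big(\kappa_*+\frac{\delta_*}v\Big)+(2+v^2w_*)\delta-(1+\tau)^2\delta\ell\Big].
\label{det}
\ee
We must show that it is nonnegative.

By (\ref{der}),
\[
\frac{d(\kappa\delta)}{d\delta}+3\delta=w\delta-\frac{w\delta(1-\delta)}{(2w+3)\delta-1}+3\delta .
\]
At fixed $w$ the right-hand side increases with $\delta$. Inserting the lower bound (\ref{elem}) shows that it is at least
\[
\frac{4c^2-8c+6}{3(c+1)(c+2)}\ge\frac1{10},
\]
because $37c^2-89c+54$ has no real roots. Averaging between $\delta_*$ and $\delta$ gives
\[
\kappa_*-\delta\ell=\frac{\kappa\delta-\kappa_*\delta_*}{\delta-\delta_*}\ge\frac1{10}-\frac32(\delta+\delta_*).
\]
Therefore (\ref{det}) is nonnegative provided
\be
(1+\tau)^2\Big[\frac32(\delta+\delta_*)-\frac1{10}\Big]+v^2\kappa_*\le\frac{4\tau\delta_*}v+(2+v^2w_*)\delta .
\label{aff}
\ee
Both sides are affine in $\delta\in[0,1/3]$, so we need only check the endpoints.

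At $\delta=0$ it is enough to note that $3v(1+\tau)^2\le32/9<8\tau$ and, by (\ref{tau}), that $v^2\kappa_*\le v\tau^2\le4/27<(1+\tau)^2/10$.

At $\delta=1/3$, relation (\ref{tau}) turns (\ref{aff}) into $a_1\delta_*+a_2/\delta_*\ge a_3$, where
\[
a_1=\frac{4\tau}v-\frac32(1+\tau)^2+\frac v{1+\tau},\qquad a_2=\frac{v\tau^2}{3(1+\tau)},
\]
\[
a_3=\frac25(1+\tau)^2-\frac23+\frac{v(\tau^2+1/3)}{1+\tau}.
\]
The coefficient $a_1$ increases with $\tau$ and equals $2$ at $\tau=1/\sqrt3$.

Let $\tau\ge2/3$. The last term of $a_3$ is at most $2v/3$, so
\[
a_3\le\tfrac25(1+\tau)^2-\tfrac23\tau\le\tau ,
\]
the second step being $(3\tau-2)(2\tau-3)\le0$. Moreover, $4a_1a_2\ge\tau^2$ follows from $13\tau-3\ge6v(1+\tau)^2$. The latter inequality holds at $\tau=2/3$, and beyond that point its left side increases while its right side decreases. Hence $a_1\delta_*+a_2/\delta_*\ge2\sqrt{a_1a_2}\ge a_3$.

Let $\tau<2/3$. Then $c_*<2$ by (\ref{tau}), and $\delta_*>1/6$ by (\ref{elem}). Since $a_1\ge2>36a_2$, it suffices to check $\delta_*=1/6$, where
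\[
\frac{a_1}6+6a_2-a_3=\frac2{3v}-\frac{13}{20}(1+\tau)^2+\frac{v(\tau^2-1/6)}{1+\tau}.
\]
At $\tau=1/\sqrt3$ this equals $(7-4\sqrt3)/15>0$. On $[1/\sqrt3,2/3]$ the derivatives of the three terms exceed $3.7$, $-2.2$ and $-0.3$, respectively, so the expression stays positive. This proves $\Sigma_2\ge0$.

\end{document}
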